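\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}_r}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A Short Proof of the Expected Supremum Representation]{A Short Proof of the Expected Supremum Representation in Singular Stochastic Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarez and Matom\"aki represented the value of a singular control problem for a linear diffusion in terms of an expected supremum. We give a short self-contained proof of their theorem. The candidate for the excess value is a mixture of the truncations $\psi(x\wedge z)$ of the increasing fundamental solution. The representation, the excessivity and the upper bound on the value are obtained by integrating statements about a single truncation. The lower bound follows by substituting one elementary inequality into another. No variational inequality, smooth fit or reflected diffusion is used.
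\end{abstract}
\maketitle

\section{Introduction}

Models of harvesting, dividend payment and resource extraction lead to a common control problem. A diffusion may be pushed downwards at any time, and each unit removed earns a price that depends on the current state. The traditional method is to solve a variational inequality and verify the solution (cf.\ \cite{Shreve84,Al00}). Linear programming over occupation measures is an alternative \cite{SZ}. A third line of research expresses values and excessive functions through running suprema (cf.\ \cite{BaElKa,BaFo,ElKaMe,FoKn,ChSa}).

Alvarez and Matom\"aki \cite[Theorems 3.2 and 3.3]{AM} connected the first and third of these approaches. They gave an explicit function whose expected supremum along the uncontrolled diffusion is the excess value of a barrier policy. Under a shape condition they showed that this excess value is excessive and that the best barrier gives the value of the problem. Their proof solves a Volterra equation for the representation. It takes the excessivity from \cite{FoKn} and the identification of the value, which is the substantial part, from \cite{Al00}.

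That identification has two halves. For the upper bound, \cite{Al00} verifies a variational inequality. Stockbridge and Zhu \cite{SZ}, whose proof is the closest to ours, treat a non-increasing price without a revenue flow. Below the barrier they use a budget constraint given by the increasing fundamental solution $\psi$. Above it they need a second argument, which estimates the generator of the integrated price and splits the policy at the first passage below the barrier. The known lower bounds use the reflected diffusion, preceded by a chattering approximation \cite{Al00,SSZ} or by a relaxed control \cite{SZ}.

The purpose of this note is to prove the whole theorem without any of these results. The proof rests on the identity
\[
H_y(x)=\int_y^b\psi(x\wedge z)\,\nu(dz),
\]
where $H_y$ is the excess value at the barrier $y$ and the shape condition makes $\nu$ nonnegative. Each function $\psi(x\wedge z)$ is a multiple of a tail probability of the running maximum, which gives the representation. It also bounds what any policy can earn when the price is $\psi'$ below $z$ and zero above $z$, which gives the excessivity and the upper bound. For the lower bound we only observe that the controller can wait for a higher state and can move to a lower one. The tools are It\^o's formula, the strong Markov property and classical properties of $\psi$ and of the resolvent. The generator is never applied to the candidate value, and the four types of lower boundary need no separate treatment.

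Several ingredients have predecessors. The identity above is the familiar decomposition of an increasing concave function into the functions $u\mapsto u\wedge c$, taken in the variable $u=\psi(x)$. The supremum representation of a concave function of a local martingale is due to El Karoui and Meziou \cite{ElKaMe}. Lemma \ref{level} applies the budget constraint and the first passage splitting of \cite{SZ} at every level instead of at the barrier alone, and this is what removes the generator estimate. The difference quotient in Lemma \ref{lower} reflects the known approximation of reflection by small impulses (cf.\ \cite{BaEg,ChSa}). Our contribution is the proof obtained from this combination.

The note is organized as follows. Section 2 states the problem and the classical facts that we use. Section 3 contains the theorem and its complete proof. Section 4, on which that proof does not depend, treats other ways of paying for a jump. Section 5 gives an example, and Section 6 concludes.

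\section{Underlying Dynamics and Control Problem}

Let $\I=(0,b)$ with $b\le\infty$, let $r>0$, and let $\mu$ and $\sigma>0$ be continuous on $\I$. The controlled state evolves according to
\begin{equation}\label{sde}
dX^Z_t=\mu(X^Z_t)\,dt+\sigma(X^Z_t)\,dW_t-dZ_t,\qquad X^Z_{0-}=x\in\I .
\end{equation}
A \emph{policy} is a nondecreasing, right-continuous, adapted process $Z$ with $Z_{0-}=0$, together with a weak solution of \eqref{sde} under the usual conditions. A policy cannot remove more than the current stock. It runs until the liquidation time $\tau_0^Z$, the limit of the exit times of $X^Z$ from compact subintervals of $\I$. We write $X$ for the uncontrolled diffusion, $\tau_z$ for its hitting time of $z$, and
\[
\G=\tfrac12\sigma^2(x)\frac{d^2}{dx^2}+\mu(x)\frac{d}{dx}-r .
\]
As in \cite{AM}, the boundary $b$ is natural, the boundary $0$ is natural, exit, entrance or regular, and $X$ is killed at $\tau_0$. Let $\psi$ be the increasing fundamental solution for the killed diffusion, denoted by $\hat\psi_0$ in \cite{AM}.

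Given a revenue flow $\pi$ and a price $\alpha$, the value of the problem is
\begin{equation}\label{value}
V(x)=\sup_Z\E_x\int_0^{\tau_0^Z}e^{-rs}\bigl(\pi(X^Z_s)\,ds+\alpha(X^Z_s)\circ dZ_s\bigr).
\end{equation}
Here each unit is paid for at the level from which it is removed (cf.\ \cite{Zhu}). Thus, with $Z^c$ the continuous part of $Z$,
\[
\int_0^te^{-rs}h(X^Z_s)\circ dZ_s=\int_0^te^{-rs}h(X^Z_s)\,dZ^c_s+\sum_{0\le s\le t}e^{-rs}\int_{X^Z_s}^{X^Z_{s-}}h(v)\,dv .
\]
This is the valuation that appears in the candidate value of \cite{AM}, where it is interpreted as a limit of chattering policies. Section 4 shows that nothing is lost by adopting it.

\begin{assumption}\label{ass}
The following conditions are in force.
\begin{itemize}
\item[(a)] $\pi\ge0$ is continuous and $R(x):=\E_x\int_0^{\tau_0}e^{-rs}\pi(X_s)\,ds<\infty$ on $\I$.
\item[(b)] $\alpha\ge0$ is continuously differentiable and $\Lambda(x):=\int_0^x\alpha(v)\,dv<\infty$ on $\I$.
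\item[(c)] $\Lambda(x)/\psi(x)\to0$ as $x\uparrow b$.
\end{itemize}
\end{assumption}

These conditions follow from \cite[Assumption 2.1]{AM}, in which the class $\mathcal L^1_r(\I)$ consists of nonnegative functions. We do not need the unimodality type condition imposed there on $\alpha$.

From the theory of linear diffusions \cite[Chapter II]{BorSal} we use the following facts. The functions $\psi$ and $R$ are in $C^2(\I)$, with $\G\psi=0$ and $\G R=-\pi$. Moreover $\psi>0$, $\psi'>0$, $\psi(b-)=\infty$, and
\begin{equation}\label{hit}
\E_x\bigl[e^{-r\tau_z};\,\tau_z<\tau_0\bigr]=\frac{\psi(x)}{\psi(z)},\qquad x\le z .
\end{equation}
By the strong Markov property,
\begin{equation}\label{markov}
R(x)=\E_x\int_0^{\tau_z\wedge\tau_0}e^{-rs}\pi(X_s)\,ds+\frac{\psi(x)}{\psi(z)}R(z),\qquad x\le z .
\end{equation}
Since $b$ is unattainable, the expectation tends to $R(x)$ as $z\uparrow b$, so $R(z)/\psi(z)\to0$. Hence the function $A=\Lambda-R$ satisfies
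\begin{equation}\label{growth}
\lim_{z\uparrow b}A(z)/\psi(z)=0 .
\end{equation}

Call a pair $(Z,\theta)$ \emph{confined} if $\theta$ is a bounded stopping time and $X^Z$ stays in a fixed compact subinterval of $\I$ on $[0,\theta]$. Any policy is approximated by confined pairs. Take $a_n\downarrow0$ and $b_n\uparrow b$, stop at time $n$ or on leaving $(a_n,b_n)$, whichever comes first, and shorten the last jump if it would end below $a_n$. Since rewards are nonnegative, Fatou's lemma shows that an upper bound on the expected reward of confined pairs is an upper bound on $V$.

For a confined pair, $Z_\theta$ is integrable by \eqref{sde}. For $u\in C^2(\I)$ and $t\le\theta$, It\^o's formula reads
\begin{equation}\label{ito}
e^{-rt}u(X^Z_t)+\int_0^te^{-rs}u'(X^Z_s)\circ dZ_s=u(x)+\int_0^te^{-rs}(\G u)(X^Z_s)\,ds+N^u_t ,
\end{equation}
where $N^u_t=\int_0^{t\wedge\theta}e^{-rs}(\sigma u')(X^Z_s)\,dW_s$ is a martingale. The jumps of the two terms on the left cancel.

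\section{Values as Mixtures and as Expected Suprema}

Put $g=A'/\psi'$. For $y\in\I$ define $F_y=R+H_y$, where
\[
H_y(x)=\begin{cases}A(x)-A(y)+g(y)\psi(y),&x\ge y,\\ g(y)\psi(x),&x<y,\end{cases}
\]
and let
\[
f_y(x)=\bigl[A(x)-g(x)\psi(x)-A(y)+g(y)\psi(y)\bigr]\one_{[y,b)}(x).
\]
These are the functions $F_y$, $H_y$ and $f\one_{[y,b)}$ of \cite{AM}. Let $T$ be an exponential time with rate $r$, independent of $X$, and let $M_T$ be the supremum of $X$ up to $T\wedge\tau_0$. Functions of the state are taken to be zero after killing.

\begin{problem}
When is $H_y$ the expected supremum of $f_y(X_t)$ over $t\le T$, and when is $F_y$ the value \eqref{value}?
\end{problem}

Introduce the measure $\nu(dz)=-g'(z)\,dz$ and the truncations
\[
\psi_z(x)=\psi(x\wedge z),\qquad \psi_z'=\psi'\one_{(0,z]} .
\]
Since $(A-g\psi)'=-g'\psi$, the definitions give
\begin{equation}\label{basic}
f_y(x)=\int_y^{x\vee y}\psi\,d\nu,\quad H_y(x)=f_y(x)+g(x\vee y)\psi(x),\quad H_y'(x)=g(x\vee y)\psi'(x).
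\end{equation}
For $c\in(x\vee y,b)$, splitting the range of integration at $x\vee y$ therefore yields
\begin{equation}\label{mixc}
\int_y^c\psi_z(x)\,\nu(dz)=H_y(x)-g(c)\psi(x).
\end{equation}
Finally, \eqref{hit} says that
\begin{equation}\label{tail}
\psi(z)\,\p_x(M_T\ge z)=\psi_z(x),\qquad x,z\in\I .
\end{equation}
The first representation, \cite[Theorem 3.2]{AM}, follows at once.

\begin{theorem}\label{first}
For all $x,y\in\I$ we have $H_y(x)=\lim_{c\uparrow b}\E_x[f_y(M_T);M_T<c]$. In particular, $H_y(x)=\E_x[f_y(M_T)]$ whenever this expectation exists.
\end{theorem}

\begin{proof}
We have $f_y(M_T\wedge c)=\int_y^c\psi(z)\one_{\{M_T\ge z\}}\nu(dz)$. By \eqref{tail} and \eqref{mixc}, its expectation is $H_y(x)-g(c)\psi(x)$. The event $\{M_T\ge c\}$ contributes $f_y(c)\psi(x)/\psi(c)$. Subtracting this leaves $H_y(x)-\psi(x)H_y(c)/\psi(c)$, which tends to $H_y(x)$ by \eqref{growth}.
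\end{proof}

The control problem is settled by two lemmas, neither of which assumes anything about the shape of $g$. The first bounds what a policy can extract from below a given level.

\begin{lemma}\label{level}
For every $z\in\I$ and every confined pair $(Z,\theta)$,
\[
\E_x\Bigl[e^{-r\theta}\psi_z(X^Z_\theta)+\int_0^\theta e^{-rs}\psi_z'(X^Z_s)\circ dZ_s\Bigr]\le\psi_z(x).
\]
\end{lemma}

\begin{proof}
Let $Y_t$ be the expression in brackets with $t$ in place of $\theta$, and let $\eta=\theta\wedge\inf\{t\ge0:X^Z_t\le z\}$. Before $\eta$ the state is above $z$, where $\psi_z$ is constant and $\psi_z'$ vanishes. The jumps of the two terms of $Y$ cancel, at time $0$ and at time $\eta$ as at any other time. Hence $Y_\eta=e^{-r\eta}\psi_z(x)\le\psi_z(x)$.

If $\eta<\theta$, then $X^Z_\eta\le z$, so $\psi_z(X^Z_\eta)=\psi(X^Z_\eta)$. Since $\psi_z\le\psi$ and $\psi'_z\le\psi'$, formula \eqref{ito} for $u=\psi$ gives $Y_\theta-Y_\eta\le N^\psi_\theta-N^\psi_\eta$. This is also true if $\eta=\theta$. Take expectations.
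\end{proof}

The second lemma bounds the value from below.

\begin{lemma}\label{lower}
$V\ge F_y$ for every $y\in\I$.
\end{lemma}

\begin{proof}
Consider the policies that carry out a finite list of instructions and then stay idle. Each instruction is either to wait until the state rises to a given point of $\I$, or to move the state down to a given point of $\I$. Let $U\le V$ be the supremum of their expected rewards, and put $D=U-R$. The empty list gives $D\ge0$.

For $x<z$, place at the head of a list either a wait from $x$ to $z$ or a move from $z$ to $x$. By the strong Markov property and \eqref{markov} in the first case, and directly in the second,
\begin{equation}\label{two}
D(x)\ge\frac{\psi(x)}{\psi(z)}D(z),\qquad D(z)\ge A(z)-A(x)+D(x).
\end{equation}
If $D$ is infinite at one point, then by \eqref{two} it is infinite everywhere and there is nothing to prove. Otherwise take $z=y$ and substitute the first inequality into the second. This gives
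\[
\frac{D(y)}{\psi(y)}\ge\frac{A(y)-A(x)}{\psi(y)-\psi(x)}\longrightarrow g(y)\qquad\text{as }x\uparrow y .
\]
Thus $D(y)\ge H_y(y)$. The first inequality in \eqref{two} extends the bound $D\ge H_y$ to $(0,y)$, and the second extends it to $(y,b)$.
\end{proof}

We now obtain the main theorem, \cite[Theorem 3.3]{AM}. Uniqueness of the maximizer, which is assumed there, is not needed.

\begin{theorem}\label{main}
Suppose that $g$ attains its global maximum at $y^*\in\I$ and is non-increasing on $[y^*,b)$. Then, for every $y\in[y^*,b)$,
\begin{equation}\label{rep}
H_y(x)=\E_x\Bigl[\sup_{t\le T}f_y(X_t)\Bigr],\qquad x\in\I,
\end{equation}
and $H_y$ is $r$-excessive for $X$. Moreover, $V=F_{y^*}$.
\end{theorem}

\begin{proof}
The measure $\nu$ is nonnegative on $[y,b)$. By \eqref{basic}, $f_y$ is then nonnegative and nondecreasing, so the supremum in \eqref{rep} is $f_y(M_T)$. Theorem \ref{first} gives \eqref{rep}.

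The limit $g(b-)$ exists by monotonicity, and it is $0$ by \eqref{growth} and l'H\^opital's rule. So \eqref{mixc} and \eqref{basic} become
\[
H_y=\int_y^b\psi_z\,\nu(dz)\ge0,\qquad H_y'=\int_y^b\psi_z'\,\nu(dz).
\]
Integrating Lemma \ref{level} against $\nu$, we find for every confined pair that
\begin{equation}\label{mixed}
\E_x\Bigl[e^{-r\theta}H_y(X^Z_\theta)+\int_0^\theta e^{-rs}H_y'(X^Z_s)\circ dZ_s\Bigr]\le H_y(x).
\end{equation}

Take $Z=0$, and let $\theta$ be the minimum of $t$ and the exit time from $(a_n,b_n)$. Fatou's lemma gives $\E_x[e^{-rt}H_y(X_t);t<\tau_0]\le H_y(x)$. As $t\downarrow0$ the left side tends to $H_y(x)$, by continuity and Fatou's lemma again. Thus $H_y$ is $r$-excessive.

Now write $F=F_{y^*}$. Add the expectation of \eqref{ito} for $u=R$ to \eqref{mixed} for $y=y^*$:
\begin{equation}\label{upper}
\E_x\Bigl[e^{-r\theta}F(X^Z_\theta)+\int_0^\theta e^{-rs}\bigl(\pi(X^Z_s)\,ds+F'(X^Z_s)\circ dZ_s\bigr)\Bigr]\le F(x).
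\end{equation}
Here $F\ge0$, and $F'=R'+g(\cdot\vee y^*)\psi'\ge R'+g\psi'=\alpha$ because $y^*$ maximizes $g$. Hence $V\le F$. Lemma \ref{lower} gives the reverse inequality.
\end{proof}

The two hypotheses on $g$ have separate roles. Monotonicity makes the mixing measure nonnegative, and maximality makes the mixed price dominate $\alpha$. The derivative $g'$ serves only to write down $\nu$. If $\alpha$ is merely continuous, the same proof of Theorem \ref{main} works with the Stieltjes measure $\nu=-dg$ on $[y^*,b)$.

\section{Alternative Valuations of Jumps}

The reward in \cite{AM} is written as $\alpha(X^Z_s)\,dZ_s$. This could also be read as paying for a whole jump from $u$ down to $v$ at a single price, so that the jump earns
\[
k(u,v)=\alpha(u)(u-v)\qquad\text{or}\qquad k(u,v)=\alpha(v)(u-v).
\]
The first is the convention of the harvesting problem in \cite{SZ}. Fix either choice, put $k(u,0)=\liminf_{v\downarrow0}k(u,v)$, and let $V_k$ be the resulting value. The statements about $H_y$ do not involve $k$. The next result shows that our argument also proves the statement about the value whenever it is true.

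\begin{proposition}\label{jumps}
Under the hypotheses of Theorem \ref{main}, $V_k\ge F_{y^*}$. Equality holds throughout $\I$ if and only if
\begin{equation}\label{cond}
k(u,v)\le F_{y^*}(u)-F_{y^*}(v)\qquad\text{for all }0<v<u<b .
\end{equation}
In particular, it holds if $k(u,v)=\alpha(u)(u-v)$ and $\alpha$ is non-increasing.
\end{proposition}

\begin{proof}
In the proof of Lemma \ref{lower}, allow only lists in which every move is immediately preceded by a wait, so that the moves occur at distinct times. Let $U_k\le V_k$ be the corresponding supremum. The first inequality in \eqref{two} holds for $D=U_k-R$ as before. For $v<u<w$, waiting from $u$ to $w$ and then moving to $v$ gives
\[
U_k(u)\ge\frac{\psi(u)}{\psi(w)}\bigl(k(w,v)+U_k(v)\bigr).
\]
Letting $w\downarrow u$, we obtain
\begin{equation}\label{step}
U_k(u)\ge k(u,v)+U_k(v).
\end{equation}
Chain \eqref{step} along a partition of $[x,z]$ and let the mesh tend to zero. The Riemann sums converge to $\Lambda(z)-\Lambda(x)$, which gives the second inequality in \eqref{two}. Hence $V_k\ge U_k\ge F_{y^*}$, as in Lemma \ref{lower}.

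If $V_k=F_{y^*}$, then $U_k=F_{y^*}$ and \eqref{step} is \eqref{cond}. Conversely, under \eqref{cond} the expected reward of a confined pair is at most the left side of \eqref{upper}, so $V_k\le F_{y^*}$. In the particular case, $k(u,v)\le\Lambda(u)-\Lambda(v)$, and \eqref{cond} follows from $F_{y^*}'\ge\alpha$.
\end{proof}

Flows of either sign can be treated just as sharply. Suppose that Assumption \ref{ass}(a) holds for $|\pi|$, with $\pi$ continuous, and take the supremum in \eqref{value} over the policies whose expected reward is defined. A policy for which the negative part of the flow has infinite expectation has reward $-\infty$. For every other policy, and in the derivation of \eqref{growth}, dominated convergence applies to the negative part. The only remaining use of $\pi\ge0$ in Section 3 was to ensure that $F_{y^*}\ge0$. Immediate depletion shows that $V\ge\Lambda\ge0$. So for a signed flow, $V=F_{y^*}$ holds if and only if $F_{y^*}\ge0$.

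\section{Explicit Illustration}

Let $\I=(0,\infty)$, $\mu=0$, $\sigma(x)=x$, $r=1$, $\pi=0$ and $\alpha(x)=x^2e^{-x}$. All the assumptions of \cite[Theorem 3.3]{AM} are met. We have $\psi(x)=x^2$, $g(x)=\frac12xe^{-x}$ and $y^*=1$, so that
\[
V(x)=H_1(x)=\frac12\int_1^\infty(x\wedge z)^2(z-1)e^{-z}\,dz .
\]
This is the expected supremum of
\[
f_1(x)=\tfrac12\bigl(11e^{-1}-(x^3+2x^2+4x+4)e^{-x}\bigr)\one_{[1,\infty)}(x).
\]

The example also shows that the conditions in Section 4 cannot be omitted. The price has a strict maximum at $2$, and $F_1'=\alpha$ on $[1,\infty)$. Therefore $\alpha(2)$ exceeds both $F_1(2)-F_1(1)$ and $F_1(3)-F_1(2)$, and \eqref{cond} fails for both choices of $k$. With a price of this kind, jumps have to be valued as in \eqref{value} for the theorem to hold. Replacing $\pi=0$ by $\pi=-1$ leaves $g$ unchanged and makes $F_1=H_1-1$ negative near $0$, so the theorem does not extend to all signed flows.

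\section{Conclusions}

We proved the representation theorem of Alvarez and Matom\"aki by decomposing the excess value into truncations of the increasing fundamental solution. One formula for a truncation gave the expected supremum, and one inequality for it gave both the excessivity and the upper bound. Finite lists of waits and moves were enough for the lower bound.

The argument uses the fact that the state is pushed in one direction and rises continuously. We have not examined whether a similar decomposition exists for two-sided control or for processes with upward jumps.

\end{document}
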